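\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\conn}{\leftrightarrow}
\newcommand{\nconn}{\nleftrightarrow}
\newcommand{\psd}{p_{\mathrm{sd}}}
\newcommand{\FK}{\operatorname{FK}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{question}[proposition]{Question}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[No percolation almost up to the self-dual point]{No percolation almost up to the self-dual point for the planar FK model with small $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The random cluster model on $\bbZ^2$ with $q<1$ is conjectured to be critical at the self-dual point $\psd=\sqrt q/(1+\sqrt q)$. We prove that when $p\le \sqrt q\,(1-p)^2$, and in particular when $p\le \psd-q$, there is only one infinite-volume measure and it has no infinite cluster. When $p\ge\psd+q$, the mean cluster size is infinite under every infinite-volume measure. As $q\to0$, this raises the lower bound of Beffara, Faipeur and Oke on the percolation threshold from $(1+o(1))q$ to the conjectured $(1+o(1))\sqrt q$.

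The proof rests on a surgery along the lowest crossing of a box, which detaches the cluster of the origin by closing two edges for each cluster it creates, up to a small correction. The FKG inequality is replaced by correlation inequalities for connections to a single vertex.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
The random cluster model, or FK percolation, is Bernoulli percolation of parameter $p$ reweighted by a factor $q$ per cluster; see \cite{Grimmett}. On the square lattice, planar duality singles out the point
\[
\psd(q)=\frac{\sqrt q}{1+\sqrt q}.
\]
For $q\ge1$, an argument of Zhang excludes percolation below $\psd$, and Beffara and Duminil-Copin \cite{BD} proved that $\psd$ is the critical point. The same is expected for $q<1$. However, both proofs need the FKG inequality and monotonicity in $p$, and these tools are no longer available.

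For $q<1$, comparison with Bernoulli percolation settles the cases $p\le q/(1+q)$ and $p>1/2$. Beffara, Faipeur and Oke \cite{BFO} showed that both ranges can be strictly enlarged, on a wide class of graphs, and on $\bbZ^2$ they proved uniqueness of the infinite-volume measure in the enlarged ranges. Their subcritical range ends at $(1+o(1))q$ as $q\to0$ (Remark \ref{rem:compare}), far below $\psd\sim\sqrt q$. Klausen and Kravitz \cite{KK} obtained a substitute for Zhang's result: for limits of torus measures, infinite primal and dual clusters cannot coexist in a half-plane. At $p=\psd$ itself, convergence of interfaces to SLE is announced in the preprint \cite{OAI}, which we do not use.

In this paper we exclude percolation, for all boundary conditions, up to a point that differs from $\psd$ by at most $q$.

\subsection{Definition of the model}
Throughout, $0<q<1$ and $0<p<1$. We set
\[
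w=\frac p{1-p},\qquad p'=\frac{p}{p+q(1-p)},\qquad \kappa=\frac{1-q}{q}.
\]
Let $G=(V,E)$ be a finite graph, possibly with loops and multiple edges. The FK measure $\phi_G$ gives a configuration $\omega\in\{0,1\}^E$ a probability proportional to $w^{|\omega|}q^{k(\omega)}$, where $|\omega|$ is the number of open edges and $k(\omega)$ is the number of clusters. Conditioning an edge to be open or closed amounts to contracting or deleting it. Given all other edges, an edge is open with probability $p$ or $p'$. For $A,S\subset V$, we write $A\conn S$ if some cluster meets both sets, and $G/A$ for the graph in which $A$ is identified to one vertex.

As in \cite{BFO}, $\FK(p,q)$ is the set of all infinite-volume FK measures on $\bbZ^2$. It consists of the weak limits of finite-volume measures with arbitrary partitions as boundary conditions, and of the Gibbs measures for any convention about which infinite clusters are joined at infinity. \emph{Strong uniqueness} means that $\FK(p,q)$ has one element.

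We need only the following immediate consequence of these definitions. For finite $\Lambda\subset\bbZ^2$, a \emph{$\Lambda$-extension} is a graph obtained by taking a finite subgraph of $\bbZ^2$ that contains all edges meeting $\Lambda$, and then making some identifications among the vertices outside $\Lambda$.
\begin{itemize}
\item[($*$)] On the edges meeting $\Lambda$, every $\phi\in\FK(p,q)$ is a limit of convex combinations of measures $\phi_G$, with $G$ a $\Lambda$-extension.
\end{itemize}

Finally, let $B_n=[-n,n]^2\cap\bbZ^2$, viewed also as a graph, and let $\partial B_n=B_n\setminus B_{n-1}$. We write $\phi^0_n=\phi_{B_n}$ for the free measure on this box.

\subsection{Phase diagram for small $q$}
Let $w_->0$ solve $w_-(1+w_-)=\sqrt q$. Let $w_+=q/w_-$ be the dual weight, and put $p_\pm=w_\pm/(1+w_\pm)$. Thus $p\le p_-$ if and only if $p\le\sqrt q\,(1-p)^2$. We have $w_-=\sqrt q-w_-^2$ and $w_+=\sqrt q\,(1+w_-)$, with $w_-<\sqrt q$. Since $w\mapsto w/(1+w)$ is increasing and $1$-Lipschitz,
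\[
\psd-q<p_-<\psd<p_+<\psd+q .
\]

\begin{theorem}[Phase diagram up to a window of width $2q$]\label{thm:main}
Consider the FK model on $\bbZ^2$ with $0<q<1$.
\begin{enumerate}
\item If $p\le p_-$, then strong uniqueness holds, and the unique measure has almost surely no infinite cluster.
\item If $p\ge p_+$, then the cluster of the origin has infinite expected size under every $\phi\in\FK(p,q)$.
\end{enumerate}
\end{theorem}

In particular, any critical point separating a phase of finite mean cluster size from a percolating phase satisfies $|p_c(q)-\psd(q)|<q$. For $q=0.01$, where $\psd\approx0.0909$, it lies in $[0.0839,0.0985]$. The classical comparison gives $[0.0099,0.5]$.

\begin{remark}\label{rem:compare}
On $\bbZ^2$, the dominating product measure of \cite[Section 4]{BFO} has all its parameters at least $p'-p^3$. For $p\le1/2$ it can therefore be subcritical only if $p\le(1+o(1))q$ as $q\to0$. Item (1) replaces this by $\sqrt q\,(1-O(\sqrt q))$. It does not assert domination by a product measure.

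The theorem falls short of the conjecture in two ways. The window does not close: $p_-$ exceeds the classical bound $q/(1+q)$ exactly when $q(1+q)^2<1$, for instance when $q\le0.46$. Also, item (2) gives an infinite mean cluster size rather than an infinite cluster.
\end{remark}

The main new ingredient is a finite-volume inequality. A \emph{crossing} of $B_N$ is an open self-avoiding path from the left side to the right side that meets these sides only at its ends. Extended by two horizontal half-lines, it cuts the plane into an upper and a lower region. It \emph{passes below} $B_R$ if $B_R$ lies in the open upper region.

\begin{theorem}[Switching inequality]\label{thm:switch}
If $p\le p_-$, then for all $1\le R<N$,
\begin{multline*}
\phi^0_N\bigl(0\conn\partial B_R\text{ and some crossing passes below }B_R\bigr)\\
\le\frac{q+w}{q^2}\;\phi^0_N\bigl(0\conn\partial B_R\text{ and }0\nconn\text{bottom side of }B_N\bigr).
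\end{multline*}
\end{theorem}

In a percolating phase, the left-hand side should stay bounded away from $0$ while the right-hand side becomes small. Section \ref{sec:corr} provides the correlation inequalities that justify this without FKG, and Section \ref{sec:infinite} draws their consequences in infinite volume. Theorem \ref{thm:switch} is proved in Section \ref{sec:switch}, which can be read independently, and Theorem \ref{thm:main} in Section \ref{sec:proof}.

Apart from planar duality, the only outside result we use is the theorem of Burton and Keane \cite{BK}: a translation-invariant percolation on $\bbZ^2$ with finite energy has almost surely at most one infinite cluster.

\section{Correlation inequalities at a vertex}\label{sec:corr}

Let $G=(V,E)$ be a finite graph. Until Proposition \ref{prop:corr} we allow edge-dependent parameters $p_e\in[0,1]$, and $\PP$, $\EE$ refer to Bernoulli percolation with these parameters. For $S\subset\Lambda\subset V$, let $N(\Lambda)$ be the number of clusters contained in $\Lambda$, and set
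\[
F(\Lambda)=\EE\bigl[q^{N(\Lambda)}\bigr],\qquad F(\Lambda;S)=\EE\bigl[q^{N(\Lambda)};\,S\nconn\Lambda^c\bigr].
\]
Both depend only on the edges meeting $\Lambda$. Let $\phi^1_\Lambda$ be the measure with density $q^{N(\Lambda)}/F(\Lambda)$ with respect to $\PP$. It is the wired measure $\phi_{G/\Lambda^c}$ if $\Lambda\ne V$, and it is $\phi_G$ if $\Lambda=V$. For $v\in\Lambda$ we have $N(\Lambda)=N(\Lambda\setminus v)+\mathbf 1_{\{v\nconn\Lambda^c\}}$, whence
\begin{equation}\label{eq:remove}
F(\Lambda\setminus v)=F(\Lambda)+\kappa F(\Lambda;v).
\end{equation}

The expansion below is inspired by cluster popping for network reliability \cite{GP,GJ}, and Lemma \ref{lem:mu} by the sign property of the Mayer series of a hard-core gas \cite{SS}. The function $F$, in the form of a partition function with external fields, is used in \cite{LTL} to prove a correlation inequality for two edges sharing a vertex. We need connections to arbitrary sets, and we give full proofs.

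\begin{lemma}\label{lem:search}
There are numbers $g_S(T)\ge0$, not depending on $\Lambda$, such that for all $S\subset\Lambda\subset V$,
\begin{equation}\label{eq:b}
F(\Lambda;S)=\sum_{T\subset\Lambda}g_S(T)\,F(\Lambda\setminus T).
\end{equation}
\end{lemma}

\begin{proof}
Order the vertices and discard the loops. Replace each edge $e$ by two opposite arrows, each present independently with probability $p_e$.

The \emph{search from $S$ in $\Lambda$} is the following depth-first search. Initially the visited vertices are those of $\Lambda^c$. We go through $S$ in order and process each vertex that is still unvisited. To \emph{process} $u$, we mark it as visited, go through the heads of the present arrows out of $u$ in order, and process each one that is still unvisited. Call $u$ a \emph{trap} if no present arrow leads from a vertex marked during the processing of $u$ (including $u$) to a vertex visited before $u$. Let $\mathcal T$ be the set of processed vertices and $\tau$ the number of traps, and define
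\[
g_S(T)=\EE\bigl[q^\tau;\ \mathcal T=T\text{ and no present arrow leaves }T\bigr].
\]
This is the product of $1-p_e$ over the edges leaving $T$, times a quantity that depends only on $S$ and the graph induced on $T$. So it does not depend on $\Lambda\supset T$.

We prove \eqref{eq:b} together with
\begin{equation}\label{eq:a}
F(\Lambda)=\EE\bigl[q^\tau F(\Lambda\setminus\mathcal T)\bigr],
\end{equation}
for all graphs, by induction on $|\Lambda|$. Both are trivial if $S=\emptyset$. We begin with two consequences of the induction hypothesis.

First, \eqref{eq:a} for singletons implies \eqref{eq:a} for all $S$. Indeed, if processing the first vertex of $S$ marks a set $T$, what remains is a search from $S\setminus T$ in $\Lambda\setminus T$, and it uses only arrows that have not been examined.

Second, let $S=\{v\}$. Once the arrows out of $v$ are revealed, what remains is a search in $\Lambda\setminus v$. Hence $\EE[q^{\tau'}F(\Lambda\setminus\mathcal T)]=F(\Lambda\setminus v)$, where $\tau'$ counts the traps other than $v$. Moreover, $v$ is a trap exactly when no present arrow leaves $\mathcal T$. Therefore
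\begin{equation}\label{eq:c}
\EE\bigl[q^\tau F(\Lambda\setminus\mathcal T)\bigr]=F(\Lambda\setminus v)-\kappa\sum_{T\subset\Lambda}g_v(T)F(\Lambda\setminus T).
\end{equation}

For $u\in\Lambda$, let $z_u$ be the product of $1-p_e$ over the edges from $u$ to $\Lambda^c$. Keep the graph induced on $\Lambda$ fixed and let $z$ vary in $[0,1]^\Lambda$. Both sides of \eqref{eq:b} are affine in each $z_u$, because $g_S(T)$ involves only the variables in $T$, and $F(\Lambda\setminus T)$ only the others.

Suppose that $z_u=0$ for some $u$. If $u\in S$, both sides of \eqref{eq:b} vanish. If $u\notin S$, neither side changes when $\Lambda$ is replaced by $\Lambda\setminus u$, so they agree by induction. The difference of the two sides is thus a constant multiple of $\prod_{u\in\Lambda}z_u$.

Now take $z\equiv1$. In the search from a single vertex $v$, this vertex is always a trap, so the right-hand side of \eqref{eq:a} equals $qF(\Lambda\setminus v)=F(\Lambda)$. Hence \eqref{eq:a} holds for all $S$. When $z\equiv1$ it is the same statement as \eqref{eq:b}. So the constant is zero, and \eqref{eq:b} holds for all $z$.

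Finally, \eqref{eq:remove}, \eqref{eq:b} and \eqref{eq:c} give \eqref{eq:a} for singletons and all $z$, hence for all $S$.
\end{proof}

Define $\mu(U)$, for $U\subset V$, by M\"obius inversion from
\[
-\log F(\Lambda)=\sum_{U\subset\Lambda}\mu(U).
\]
By \eqref{eq:remove}, for $v\in\Lambda$,
\begin{equation}\label{eq:mass}
\sum_{U:\,v\in U\subset\Lambda}\mu(U)=\log\bigl(1+\kappa\,\phi^1_\Lambda(v\nconn\Lambda^c)\bigr)\le\log\frac1q,
\end{equation}
with equality on the right when $\Lambda=V$.

\begin{lemma}\label{lem:mu}
For every $U\subset V$, $\mu(U)\ge0$.
\end{lemma}

\begin{proof}
We use induction on $|U|$, starting from $\mu(\emptyset)=0$. Fix $v\in U$. Let $\mathcal K$ be the set of functions of $A\subset U\setminus v$ that are nonnegative combinations of the indicators $\mathbf 1_{\{U'\subset A\}}$, $U'\subset U\setminus v$. These indicators form a basis, and $\mathcal K$ is closed under sums, products and limits. By \eqref{eq:remove} and \eqref{eq:b},
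\[
\sum_{U'\subset A}\mu(U'\cup v)=\log\frac{F(A)}{F(A\cup v)}=-\log\bigl(1-X(A)\bigr),
\]
where
\[
X(A)=\kappa\sum_{T\subset A}g_v(T\cup v)\exp\Bigl(\sum_{U'\subset A,\ U'\cap T\ne\emptyset}\mu(U')\Bigr)\in[0,1).
\]
By induction $X\in\mathcal K$, and hence $-\log(1-X)=\sum_{j\ge1}X^j/j\in\mathcal K$. Its coefficient at $U'=U\setminus v$ is $\mu(U)$.
\end{proof}

\begin{proposition}\label{prop:corr}
Let $G$ be a finite graph with all parameters equal to $p$, and let $S,S'\subset V$.
\begin{enumerate}
\item If $\emptyset\ne A\subset A'\subset V$, then $\phi_{G/A}(A\conn S)\le\phi_{G/A'}(A'\conn S)$.
\item For every vertex $u$, $\phi_G(u\nconn S\cup S')\ge\phi_G(u\nconn S)\,\phi_G(u\nconn S')$.
\item For every nonempty $A\subset V$, $\phi_G(A\conn S)\ge\phi_{G/A}(A\conn S)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We may assume $S\cap A'=\emptyset$. For $\Lambda\supset S$, Lemma \ref{lem:search} gives
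\[
\phi^1_\Lambda(S\nconn\Lambda^c)=\sum_{T\subset\Lambda}g_S(T)\exp\Bigl(\sum_{U\subset\Lambda,\ U\cap T\ne\emptyset}\mu(U)\Bigr),
\]
which is nondecreasing in $\Lambda$ by Lemma \ref{lem:mu}.

For an edge $e=uv$, applying (1) in $G\setminus e$ to $\{u\}\subset\{u,v\}$ gives
\begin{equation}\label{eq:edge}
\phi_G(u\conn S\mid e\text{ closed})\le\phi_G(u\conn S\mid e\text{ open}).
\end{equation}

(2) We use induction on the number of edges. If $u$ has no neighbour other than itself, the events are deterministic. Otherwise, condition on an edge $e=uv$ with $v\ne u$. The conditional covariance of $\{u\nconn S\}$ and $\{u\nconn S'\}$ is nonnegative by induction. The two conditional probabilities are both nonincreasing in $\omega(e)$ by \eqref{eq:edge}, so their covariance is nonnegative too.

(3) We again use induction on the number of edges. The claim is trivial if no edge leaves $A$. Otherwise let $e=uv$ with $u\in A$ and $v\notin A$, and let $\pi$ and $\pi'$ be the probabilities that $e$ is open under $\phi_G$ and $\phi_{G/A}$. Then
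\[
\frac\pi{1-\pi}=w\bigl(1+\kappa\,\phi_{G\setminus e}(u\nconn v)\bigr),\qquad
\frac{\pi'}{1-\pi'}=w\bigl(1+\kappa\,\phi_{(G\setminus e)/A}(A\nconn v)\bigr),
\]
so $\pi\ge\pi'$ by (1). Put $m_i=\phi_{G/A}(A\conn S\mid\omega(e)=i)$. Then $m_1\ge m_0$ by \eqref{eq:edge}, and the induction hypothesis gives
\[
\phi_G(A\conn S)\ge\pi m_1+(1-\pi)m_0\ge\pi'm_1+(1-\pi')m_0=\phi_{G/A}(A\conn S).\qedhere
\]
\end{proof}

\section{Consequences in infinite volume}\label{sec:infinite}

In this section $p\in(0,1)$ is arbitrary. The objects $F(\Lambda)$, $\phi^1_\Lambda$ and $\mu(U)$ make sense for finite subsets of $\bbZ^2$, and all sums over $U$ are over finite sets. By Proposition \ref{prop:corr}(1),
\[
\theta_\Lambda(v):=\phi^1_\Lambda(v\conn\Lambda^c)
\]
decreases as $\Lambda\uparrow\bbZ^2$. Its limit $\theta$ does not depend on $v$.

Let $D$ be a finite set of edges, $W$ the set of their endpoints, and $\eta\in\{0,1\}^D$. Let $F^\eta$ and $\mu^\eta$ be the functions obtained by setting $p_e=\eta(e)$ for $e\in D$. Then $\mu^\eta(U)=\mu(U)$ whenever $U\cap W=\emptyset$. Since $\phi^1_\Lambda(\omega_D=\eta)=\PP(\omega_D=\eta)F^\eta(\Lambda)/F(\Lambda)$, we get
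\begin{equation}\label{eq:cyl}
\phi^1_\Lambda(\omega_D=\eta)=\PP(\omega_D=\eta)\exp\Bigl(\sum_{U\subset\Lambda,\ U\cap W\ne\emptyset}\bigl(\mu(U)-\mu^\eta(U)\bigr)\Bigr).
\end{equation}
By \eqref{eq:mass} and Lemma \ref{lem:mu}, both $\mu$ and $\mu^\eta$ are summable over the sets that meet $W$. Hence $\phi^1_\Lambda$ converges as $\Lambda\uparrow\bbZ^2$ to a measure $\phi^1$. The limit does not depend on the exhaustion, so it is translation invariant.

The planar dual of $\phi^0_N$ is the wired measure, with edge weight $q/w$, on the set of unit squares of $B_N$ \cite[Section 6.1]{Grimmett}. Thus $\phi^0_N$ also converges, to a translation-invariant measure $\phi^0$. Both limits have finite energy, so each has at most one infinite cluster.

\begin{lemma}\label{lem:theta}
We have $\phi^1(0\conn\infty)=\theta$.
\end{lemma}

\begin{proof}
Put $\theta'=\phi^1(0\conn\infty)$ and $t=1-q$. For $\Lambda\supset B_R$ we have $\phi^1_\Lambda(0\conn\partial B_R)\ge\theta$, so $\theta'\ge\theta$.

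For distinct vertices $0,y\in\Lambda$, let $\pi_\Lambda(y)=\phi^1_\Lambda(0\conn\Lambda^c,\,y\conn\Lambda^c)$. The ratio $F(\Lambda\setminus\{0,y\})/F(\Lambda)$ is the $\phi^1_\Lambda$-expectation of $q^{-j}$, where $j$ counts the clusters contained in $\Lambda$ that meet $\{0,y\}$. Expanding this gives
\begin{multline*}
\frac{F(\Lambda\setminus0)F(\Lambda\setminus y)}{F(\Lambda)^2}-\frac{F(\Lambda\setminus\{0,y\})}{F(\Lambda)}\\
=\frac t{q^2}\Bigl[\phi^1_\Lambda(0\conn y,\ 0\nconn\Lambda^c)-t\bigl(\pi_\Lambda(y)-\theta_\Lambda(0)\theta_\Lambda(y)\bigr)\Bigr].
\end{multline*}
Let $\delta(y)=\sum_{U\ni0,y}\mu(U)$. It tends to $0$ as $y\to\infty$, by summability. On the left-hand side above, the first term is at most $q^{-2}$, and the second is at least $e^{-\delta(y)}$ times the first. So the left-hand side is at most $q^{-2}\delta(y)$, and
\begin{equation}\label{eq:twopoint}
\phi^1_\Lambda(0\conn y)\le(1+t)\pi_\Lambda(y)-t\theta^2+\delta(y)/t.
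\end{equation}

Let $D$ be the edge set of $B_R$. Apply \eqref{eq:mass} at $y$, both to $\mu$ and to $\mu^\eta$. The two sums differ only through sets that contain $y$ and meet $B_R$, and the total mass of these sets vanishes as $y\to\infty$. Thus, for every $\eta$,
\[
\lim_{y\to\infty}\ \lim_{\Lambda\uparrow\bbZ^2}\ \phi^1_\Lambda(y\conn\Lambda^c\mid\omega_D=\eta)=\theta.
\]
Sum over the $\eta$ in which $0\conn\partial B_R$, and then let $R\to\infty$. This gives
\[
\limsup_{y\to\infty}\ \limsup_{\Lambda\uparrow\bbZ^2}\ \pi_\Lambda(y)\le\theta\theta'.
\]

On the other hand, $\liminf_\Lambda\phi^1_\Lambda(0\conn y)\ge\phi^1(0\conn y)$. The Cauchy--Schwarz inequality, applied to the number of vertices of a large box that lie in the unique infinite cluster, shows that $\limsup_y\phi^1(0\conn y)\ge\theta'^2$. So \eqref{eq:twopoint} yields $\theta'^2\le(1+t)\theta\theta'-t\theta^2$, that is,
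\[
(\theta'-\theta)(\theta'-t\theta)\le0.
\]
This excludes $\theta'>\theta$.
\end{proof}

\begin{proposition}\label{prop:unique}
If $\theta=0$, then $\FK(p,q)=\{\phi^1\}$, and $\phi^1$ has almost surely no infinite cluster.
\end{proposition}

\begin{proof}
Let $\Lambda\supset W$ and let $G$ be a $\Lambda$-extension. Its functions $\mu_G$ and $\mu^\eta_G$ agree with $\mu$ and $\mu^\eta$ on subsets of $\Lambda$. Compare \eqref{eq:cyl} with the same formula for the whole vertex set of $G$. Using $\mu_G,\mu_G^\eta\ge0$ and then \eqref{eq:mass}, we find
\[
\frac{\phi_G(\omega_D=\eta)}{\phi^1_\Lambda(\omega_D=\eta)}\le\exp\Bigl(\sum_{v\in W}\ \sum_{U\ni v,\ U\not\subset\Lambda}\mu_G(U)\Bigr)=\prod_{v\in W}\frac1{1-(1-q)\theta_\Lambda(v)}.
\]
By ($*$), the same bound holds with any $\phi\in\FK(p,q)$ in place of $\phi_G$. Letting $\Lambda\uparrow\bbZ^2$ gives $\phi(\omega_D=\eta)\le\phi^1(\omega_D=\eta)$ for all $D$ and $\eta$, so $\phi=\phi^1$. The last assertion follows from Lemma \ref{lem:theta}.
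\end{proof}

The next statement replaces the square-root trick in Zhang's argument.

\begin{proposition}\label{prop:sides}
If $\theta>0$ and $\Sigma_N$ is any one of the four sides of $B_N$, then
\[
\lim_{k\to\infty}\limsup_{N\to\infty}\phi^0_N(B_k\nconn\Sigma_N)=0.
\]
\end{proposition}

\begin{proof}
Let $N>k$ and $H=B_N/B_k$. Under $\phi^1_{B_{N-1}}$, condition on the edges of $B_k$. The origin can be connected to $\partial B_N$ only if $0\conn\partial B_k$. By Proposition \ref{prop:corr}(1), the conditional probability of this connection can only increase if all of $B_k$ is identified with the origin. Hence
\begin{align*}
\theta&\le\phi^1_{B_{N-1}}(0\conn\partial B_k)\;\phi_{H/\partial B_N}(B_k\conn\partial B_N)\\
&\le\phi^1_{B_{N-1}}(0\conn\partial B_k)\;\phi_H(B_k\conn\partial B_N),
\end{align*}
where the second line is Proposition \ref{prop:corr}(3). Using (3) again, and then (2) together with rotation symmetry, we get
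\[
\phi^0_N(B_k\nconn\Sigma_N)^4\le\phi_H(B_k\nconn\Sigma_N)^4\le\phi_H(B_k\nconn\partial B_N).
\]
The upper limit of the right-hand side as $N\to\infty$ is at most $1-\theta/\phi^1(0\conn\partial B_k)$. By Lemma \ref{lem:theta}, this tends to $0$ as $k\to\infty$.
\end{proof}

\section{Switching along the lowest crossing}\label{sec:switch}

Closing two edges while creating one cluster divides the weight of a configuration by $w^2/q$, which equals $1$ precisely at the self-dual point. We perform such a move wherever the origin is attached to the lowest crossing. The key point is that the locations of the moves can be read off from the result.

\subsection{Corners}
Each $x\in\bbZ^2$ has two \emph{corners}. The corner $x^+$ consists of the edges going north and east from $x$, and $x^-$ of those going south and west. Every edge of $\bbZ^2$ lies in exactly two corners.

Let $\bbH$ be the plane graph whose vertices are the corners, with $x^\pm$ drawn at $x\pm(\frac1{10},\frac1{10})$. It has a \emph{lattice edge} for each edge of $\bbZ^2$, joining the two corners that contain it, and a \emph{link} between $x^+$ and $x^-$ for each $x$. Links are always declared open, so that clusters in $\bbH$ correspond to clusters in $\bbZ^2$. The graph $\bbH$ is a hexagonal lattice, and every face has exactly two links, on opposite sides. Consequently:
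\begin{itemize}
\item[($**$)] along a face of $\bbH$, each lattice edge lies between a link and another lattice edge.
\end{itemize}
A self-avoiding path of $\bbZ^2$ lifts to a self-avoiding path of $\bbH$, by inserting the link wherever two consecutive edges do not form a corner.

The two edges of a corner $s$ span a triangle $\Delta(s)$. These triangles are the faces of the triangular lattice $\bbT$ obtained by adding the northwest--southeast diagonal to each unit square.

\subsection{The switching map}
Fix $R<N$, and regard the edges outside $B_N$ as closed. If $\omega$ has a crossing, it has a lowest one, $\Gamma$. We recall its standard property: the unit square on the lower side of any edge of $\Gamma$ is joined to $\{x_2<-N\}$ by a dual path that stays in the strip $\{|x_1|<N\}$ and crosses only closed edges.

Let $\mathcal A$ and $\mathcal B$ be the events on the left- and right-hand sides of Theorem \ref{thm:switch}. On $\mathcal A$, the lowest crossing passes below $B_R$. Let $\mathcal A_0\subset\mathcal A$ be the event that, in addition, the edge going north from the right endpoint of $\Gamma$ is closed. Closing this edge preserves $\Gamma$ and $\mathcal A$, and divides the weight by at most $w/q$. Therefore
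\begin{equation}\label{eq:A0}
\phi^0_N(\mathcal A)\le(1+w/q)\,\phi^0_N(\mathcal A_0).
\end{equation}

Let $\omega\in\mathcal A_0$. Extend $\Gamma$ by its two half-lines and lift it to $\bbH$, keeping the same name. Let $C$ be the open cluster of $0^+$ in $\bbH$ after the vertices of $\Gamma$ have been removed. It lies above $\Gamma$.

Each corner on $\Gamma$ has exactly one edge of $\bbH$ that is not in $\Gamma$, its \emph{third edge}. Call the corner a \emph{contact} if its third edge is open and ends in $C$. It is a \emph{link contact} if the third edge is a link, and an \emph{edge contact} otherwise.

No contact contains an edge of the half-lines. Indeed, outside the box the third edges are closed. At the left endpoint $x$, the third edge of $x^-$ points below $\Gamma$. At the right endpoint $y$, the third edge of $y^+$ is closed by the definition of $\mathcal A_0$. So both lattice edges of any contact are open edges of $B_N$.

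\begin{lemma}\label{lem:overlap}
If two contacts share a lattice edge $e$, then $e\in\Gamma$, one of them is a link contact, and the other is an edge contact.
\end{lemma}

\begin{proof}
The third edge of a contact ends in $C$, so $e$ is not a third edge. Both third edges point to the upper side of $\Gamma$. They are therefore the two neighbours of $e$ along the face above $e$, and ($**$) applies.
\end{proof}

Call an edge contact \emph{redundant} if it shares a lattice edge with another contact. All other contacts, including all link contacts, are \emph{active}. Let $m$ and $d$ be the numbers of active and redundant contacts. Define $\omega'=\Psi(\omega)$ by closing
\begin{itemize}
\item both lattice edges of every active contact, and
\item the third edge of every redundant contact.
\end{itemize}
By Lemma \ref{lem:overlap}, these are $2m+d$ distinct edges. In $\omega'$, the cluster of $0^+$ in $\bbH$ consists exactly of $C$ and the link contacts. Let $\mathcal C\subset\bbZ^2$ be the corresponding cluster of the origin.

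Next, modify the path $\Gamma$ of $\bbZ^2$ as follows. At each link contact $s$, replace the two edges of $s$ by the third side of $\Delta(s)$. No two link contacts share an edge, so the result is a self-avoiding path $\widetilde\Gamma$ of $\bbT$. The link at such a contact points to the upper side of $\Gamma$, so $\Delta(s)$ lies below $\Gamma$. Thus the region above $\widetilde\Gamma$ is the region above $\Gamma$ together with these triangles, which we call the \emph{added triangles}.

Every vertex of $\widetilde\Gamma$ has a corner on $\Gamma$ that is not a link contact, so $\widetilde\Gamma$ avoids $\mathcal C$. As $\mathcal C$ is connected and contains the origin,
\begin{equation}\label{eq:above}
\mathcal C\text{ lies strictly above }\widetilde\Gamma.
\end{equation}

For an active contact $s$, the triangle $\Delta(s)$ has one vertex in $\mathcal C$, and the opposite side is an edge of $\widetilde\Gamma$. We call this side the \emph{gap} of $s$. For a link contact it is the diagonal just introduced. For an edge contact it is the lattice edge of $s$ on $\Gamma$, which survives in $\widetilde\Gamma$ because $s$ is not redundant. Apart from the $m$ gaps and the two half-lines, all edges of $\widetilde\Gamma$ are open in $\omega'$.

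\begin{lemma}\label{lem:weight}
We have $\omega'\in\mathcal B$ and
\[
\phi^0_N(\omega)\le\frac1q\Bigl(\frac{w^2}q\Bigr)^m w^d\,\phi^0_N(\omega').
\]
\end{lemma}

\begin{proof}
No edge of $B_R$ has been changed, so $0\conn\partial B_R$ in $\omega'$. The path $\widetilde\Gamma$ is contained in $\{x_2\ge-N\}$, so the bottom side of $B_N$ lies on or below it. By \eqref{eq:above}, $\omega'\in\mathcal B$.

If $m=0$, then $d=0$ and $\omega'=\omega$. Otherwise, all the edges we closed belonged to a single cluster of $\omega$. Each of their endpoints lies in $\mathcal C$ or on one of the $m+1$ open arcs into which the gaps cut $\widetilde\Gamma\cap B_N$. Hence $k(\omega')\le k(\omega)+m+1$. The bound follows, since $|\omega|=|\omega'|+2m+d$ and $q<1$.
\end{proof}

\subsection{Recovering the active contacts}

\begin{lemma}\label{lem:decode}
If $\omega_1,\omega_2\in\mathcal A_0$ and $\Psi(\omega_1)=\Psi(\omega_2)$, then $\omega_1$ and $\omega_2$ have the same active contacts.
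\end{lemma}

\begin{proof}
Let $\omega'$ be the common image, and $\mathcal C$ the cluster of the origin in it. Let $s$ be an active contact of $\omega_1$, with gap $\gamma$.

We first construct a curve. Start from the triangle of $\bbT$ lying just below $\Gamma_1$ along a lattice edge of $s$ that belongs to $\Gamma_1$. By the property of the lowest crossing, there is a sequence of distinct triangles in the strip, leading from this one to $\{x_2<-N\}$, in which consecutive triangles share a side that is not an open edge of $\omega_1$. All these triangles lie below $\Gamma_1$. An added triangle lies in the box and has two sides open in $\omega_1$, so it can occur only as the first term. There are two cases.
\begin{itemize}
\item If $s$ is a link contact, the first term is $\Delta(s)$, and the first step crosses $\gamma$.
\item If $s$ is an edge contact, the first term is the triangle across $\gamma$ from $\Delta(s)$. It is not an added triangle, since $s$ is not redundant.
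\end{itemize}
In both cases we obtain a curve $\lambda$ in the open strip with the following properties. It starts at the vertex of $\Delta(s)$ in $\mathcal C$ and runs inside $\Delta(s)$ to the midpoint of $\gamma$. From there it stays strictly below $\widetilde\Gamma_1$, and it ends in $\{x_2<-N\}$. After its starting point it meets no vertex of $\bbZ^2$ and no open edge of $\omega'$.

By \eqref{eq:above} for $\omega_2$, the curve $\lambda$ starts strictly above $\widetilde\Gamma_2$ and ends below it. So it meets $\widetilde\Gamma_2$, and it can do so only in the interior of the gap $\gamma'$ of an active contact $s'$ of $\omega_2$.

The triangle $\Delta(s')$ has a vertex in $\mathcal C$. By \eqref{eq:above} for $\omega_1$, it therefore lies in the closed region above $\widetilde\Gamma_1$. The only point of $\lambda$ in this region that is interior to an edge of $\bbT$ is the midpoint of $\gamma$. Hence $\gamma'=\gamma$. Finally, $\Delta(s)$ and $\Delta(s')$ both lie above $\widetilde\Gamma_1$ and have its edge $\gamma$ as a side, so $s'=s$.

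Exchanging the roles of $\omega_1$ and $\omega_2$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:switch}]
Fix $\omega'\in\Psi(\mathcal A_0)$. By Lemma \ref{lem:decode}, all its preimages have the same $m$ active contacts. A redundant contact shares one lattice edge with an active contact, and its third edge is its other lattice edge. The third edges of the redundant contacts thus belong to a set of at most $2m$ edges determined by $\omega'$, and a preimage is determined by the subset that is used. By Lemma \ref{lem:weight},
\[
\phi^0_N\bigl(\Psi^{-1}(\omega')\bigr)\le\frac1q\Bigl(\frac{w^2(1+w)^2}q\Bigr)^m\phi^0_N(\omega')\le\frac1q\,\phi^0_N(\omega'),
\]
because $w(1+w)\le\sqrt q$. Summing over $\omega'$ gives $\phi^0_N(\mathcal A_0)\le q^{-1}\phi^0_N(\mathcal B)$, and \eqref{eq:A0} concludes the proof.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

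For $k<R$, let $\mathcal U(k,R)$ be the event that, in the configuration restricted to the edges of $B_R$ that are not edges of $B_k$, at most one cluster meets both $\partial B_k$ and $\partial B_R$. These events increase with $R$. If they all fail, then closing the edges of $B_k$ leaves two infinite clusters. By finite energy and uniqueness of the infinite cluster,
\begin{equation}\label{eq:U}
\lim_{R\to\infty}\phi^0\bigl(\mathcal U(k,R)\bigr)=1\qquad\text{for every }k.
\end{equation}

\begin{lemma}\label{lem:fourarm}
Let $R+1<M<N$. If $B_N$ has a crossing and $\mathcal U(R+1,M)$ holds, then some crossing passes below $B_R$ or some crossing passes above $B_R$.
\end{lemma}

\begin{proof}
Suppose not. Then $B_R$ has a vertex on or below the lowest crossing, and a vertex on or above the highest one. Being connected, it meets both crossings. So there are dual paths, crossing only closed edges, from the square $(-R-1,R+1)^2$ to the bottom and to the top of $B_N$. Join them inside this square. The resulting curve shows that the left and right sides of $B_N$ cannot be connected without using an edge of $B_{R+1}$.

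Now consider the part of the lowest crossing up to its first visit to $B_{R+1}$, and the part after its last visit. They are not connected to each other off the edges of $B_{R+1}$, and both join $\partial B_{R+1}$ to $\partial B_M$. This contradicts $\mathcal U(R+1,M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Let $p\le p_-$. By Proposition \ref{prop:unique}, it suffices to show that $\theta=0$. Suppose that $\theta>0$, and let $\varepsilon>0$. By Proposition \ref{prop:sides} and \eqref{eq:U}, we can choose $k$, then $R$, then $M$, and then $N$, so that each of the following events has $\phi^0_N$-probability at least $1-\varepsilon$:
\[
\{B_k\conn\Sigma_N\}\text{ for each side }\Sigma_N,\qquad\mathcal U(k,R),\qquad\mathcal U(R+1,M).
\]
On $\mathcal U(k,R)\cap\{0\conn\partial B_R\}$, the origin is connected to every side to which $B_k$ is connected. Applied to the bottom side, this gives
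\[
\phi^0_N(\mathcal B)\le2\varepsilon.
\]
By Proposition \ref{prop:corr}(3), $\phi^0_N(0\conn\partial B_R)\ge\phi^0_N(0\conn\partial B_N)\ge\theta$. So with probability at least $\theta-4\varepsilon$, the origin is connected to the left and right sides and $\mathcal U(R+1,M)$ holds. By Lemma \ref{lem:fourarm} and reflection symmetry,
\[
\phi^0_N(\mathcal A)\ge\frac{\theta-4\varepsilon}2.
\]
Theorem \ref{thm:switch} now gives $\theta\le4\varepsilon\bigl(1+(q+w)/q^2\bigr)$, which is false for small $\varepsilon$.

(2) Let $p\ge p_+$. If $\theta>0$, then Proposition \ref{prop:corr}(3) and ($*$) give $\phi(0\conn\Lambda^c)\ge\theta$ for every finite $\Lambda\ni0$ and every $\phi\in\FK(p,q)$. Thus $\phi(0\conn\infty)>0$, and the claim holds.

If $\theta=0$, then $\FK(p,q)$ has only one element by Proposition \ref{prop:unique}, and this element is $\phi^0$. Its dual is the wired measure with edge weight $q/w\le w_-$, which has no infinite cluster by (1). So almost surely every box is surrounded by an open circuit. A circuit around the origin that passes through $(n,0)$ has at least $n$ vertices. Hence, for infinitely many $n$, the cluster of $(n,0)$ has at least $n$ vertices. Let $\mathcal C_0$ be the cluster of the origin. By the Borel--Cantelli lemma and translation invariance, $\sum_n\phi^0(|\mathcal C_0|\ge n)=\infty$, as claimed.
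\end{proof}

\section{Open problems}

The redundant contacts are the only reason why $p_-$ is smaller than $\psd$. They account for the factor $(1+w)^2$ in the proof of Theorem \ref{thm:switch}, and without that factor the hypothesis would read $w^2\le q$. The rest of the proof of Theorem \ref{thm:main}(1) works for every $p$. A positive answer to the next question would therefore exclude percolation on all of $(0,\psd]$.

\begin{question}
Does the inequality of Theorem \ref{thm:switch} hold for every $p\le\psd$, with some constant depending only on $p$ and $q$?
\end{question}

Our argument gives no rate of decay. For this reason, duality yields only an infinite mean cluster size above $p_+$.

\begin{question}
Do connection probabilities decay exponentially for $p<p_-$? Is there an infinite cluster for $p>p_+$?
\end{question}

\end{document}
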